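\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\title{Counting Complete Intersections of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every fixed $a$ and $b\to\infty$, the asymptotic number of complete intersection curves of type $(a,b)$ in $\PP^3$ that meet the appropriate number of general lines. After rescaling, this number agrees with an explicit polynomial in $b$ in its first $\binom{a+2}{2}-3$ terms.

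More generally, we prove such a formula for divisors of large degree on the members of any family of smooth projective varieties of dimension at least two, however the family degenerates. It applies to complete intersections of any codimension and to Castelnuovo curves in higher projective spaces.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The \emph{incidence number} of an $m$-dimensional family of curves in complex projective space $\PP^3$ is the number of its members that meet $m$ general lines. It is the degree of the corresponding subvariety of the Chow variety. Computing these numbers is one of the original problems of enumerative geometry. The book of H.~Schubert \cite{Sch} from 1879 contains the values $92$ for conics and $80160$ for twisted cubics.

R.~Vakil \cite{Va} gave recursions for rational and elliptic curves of all degrees. In higher genus the families often have dimension greater than expected, and little is known even for complete intersections of surfaces of degrees $a\le b$. For $a=1$ the incidence number is a polynomial in $b$; see T.~Laarakker \cite{La}, who also allows nodes. Type $(2,2)$ was treated by D.~Avritzer and I.~Vainsencher \cite{AV} and in \cite{Va}, and type $(2,3)$ by J.~Rojas and I.~Vainsencher \cite{RV} in 2002. The difficulty is that two surfaces with a common component satisfy every incidence condition. In \cite{AV,RV} this excess locus is resolved by explicit blowups. We know of no result for any $a\ge3$.

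In this paper we solve the problem asymptotically for every $a$. We also allow point conditions and any ambient dimension. Throughout, we write
\[
\eta=\frac{\sqrt{\log b}}{b}.
\]

\begin{theorem}\label{thm:ci}
Fix $r\ge3$, $a\ge2$ and $u\ge0$ such that $e=\binom{a+r}{r}-1-u$ is positive. Put
\[
m=e+\binom{b+r}{r}-\binom{b-a+r}{r}-u-1,\qquad c=\binom{a+r-1}{r-1}-r .
\]
Let $N_{a,b}$ be the number of smooth complete intersections of type $(a,b)$ in $\PP^r$ that contain $u$ general points and meet $m$ general lines. Then, as $b\to\infty$,
\[
N_{a,b}=a^m\,P_a(b)\,\bigl(1+O(\eta^c)\bigr),
\]
where $P_a(b)$ is the coefficient of $x^e$ in
\begin{equation}\label{eq:series}
\Bigl(1-\frac{a+b}{a}\,x\Bigr)^{\binom{b-a+r}{r}}\Bigl(1-\frac ba\,x\Bigr)^{u-\binom{b+r}{r}} .
\end{equation}
It is a polynomial in $b$ of degree $re$. If $c>e$, the error term is zero for large $b$.
\end{theorem}

For space curves, the theorem gives $7$ terms of the expansion of $N_{a,b}/a^m$ if $a=3$, and $12$ terms if $a=4$. The first three terms are as follows.

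\begin{theorem}\label{thm:terms}
For $r=3$, $u=0$ and $a\ge2$, so that $e=\binom{a+3}{3}-1$, we have
\[
N_{a,b}=\frac{a^m\,b^{3e}}{3^e\,e!}\Bigl[1+\frac{3e}{b}+\Bigl(ea(3-a)+\binom e2\Bigl(9+\frac3{2a}\Bigr)\Bigr)\frac1{b^2}+O(\eta^3)\Bigr].
\]
\end{theorem}

Both statements follow from a theorem about arbitrary families. Let $(S_t)$ be a flat family of smooth irreducible subvarieties of $\PP^r$, of dimension $n\ge2$ and degree $a$, over an irreducible variety $B^\circ$ of dimension $e\ge1$. Assume that the map from $B^\circ$ to the Chow variety is generically finite, and let $\overline B$ be the closure of its image. We attach two numbers to the family:
\begin{itemize}
\item $d$ is the number of $t$ such that $S_t$ meets $e$ general linear subspaces of codimension $n+1$;
\item $c$ is the codimension in $\overline B$ of the locus $\Sigma$ of cycles that are reducible or non-reduced.
\end{itemize}
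Let $R_t\subsetneq S_t$ be a flat family of closed subschemes, possibly empty, and let $[R_t]$ be the associated cycle of dimension $n-1$. A non-zero section $G$ of $\cI_{R_t}(b)$ on $S_t$ defines an effective divisor $C_G=\dv G-[R_t]$. For large $b$, the pairs $(t,[G])$ form an irreducible variety, whose dimension we call $m=m(b)$. The \emph{incidence number} $N_b$ is the number of pairs for which $C_G$ meets $m$ general linear subspaces of codimension $n$.

\begin{theorem}\label{thm:main}
There is a polynomial with rational coefficients
\[
P(b)=\frac{d}{e!}\Bigl(\frac{n\,b^{n+1}}{(n+1)!}\Bigr)^{e}+\text{lower order terms}
\]
such that $N_b=a^m\,P(b)\,(1+O(\eta^c))$. If $\Sigma$ is empty, then $N_b=a^mP(b)$ for large $b$.
\end{theorem}

We call $P$ an \emph{incidence polynomial}. Since $c\ge1$, the theorem always determines the leading asymptotics. We record two more applications.

\begin{corollary}\label{cor:multi}
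Fix $a_1,\dots,a_k$ with $n=r-k\ge2$, and put $a=a_1\cdots a_k$. Let $e$ and $m$ be the dimensions of the families of complete intersections in $\PP^r$ of types $(a_1,\dots,a_k)$ and $(a_1,\dots,a_k,b)$. Their degrees in the Chow variety satisfy
\[
N(a_1,\dots,a_k,b)\sim\frac{a^m}{e!}\Bigl(\frac{n\,b^{n+1}}{(n+1)!}\Bigr)^eN(a_1,\dots,a_k).
\]
\end{corollary}

\begin{corollary}\label{cor:scroll}
Fix $r\ge4$ and an integer $j$. Consider the curves of class $bH+jF$ on smooth rational normal surface scrolls in $\PP^r$, where $H$ is the hyperplane class and $F$ is a line of the ruling. Put
\[
e=r^2+2r-6,\qquad m=e-1+(r-1)\tbinom{b+1}{2}+(b+1)(j+1).
\]
The number of these curves meeting $m$ general subspaces of codimension two is asymptotic to
\[
\frac{(r-1)^m\,b^{3e}}{3^e\,e!}\,\langle\sigma_2,\dots,\sigma_2\rangle_{r-1}.
\]
The last factor is the $e$-point Gromov--Witten invariant of genus $0$ and degree $r-1$ of the Grassmannian of lines in $\PP^r$.
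\end{corollary}

For $2-r\le j\le1$ these are Castelnuovo curves, that is, curves of maximal genus \cite{Ha}. D.~Eisenbud and J.~Harris \cite{EH} showed that curves on scrolls form the largest families of nondegenerate curves of large degree.

Our results are asymptotic. We do not obtain the exact value of $N_b$ when $\Sigma$ is non-empty, and the error term is then non-zero in general (see Example~\ref{ex:numbers}). The implied constants depend on the family, and in particular on $a$.

Our approach is to estimate the excess contribution without describing a resolution. Over suitable open subsets of the base, we decompose the incidence class into $a$ classes, one for each point of a linear section of $S_t$. Its powers then expand into words in $a$ letters. Only very unbalanced words contribute to the excess, except when the last few conditions are imposed. We bound the effect of these last conditions by a dual graph argument of the kind used for Izumi's inequality; compare S.~Boucksom, C.~Favre and M.~Jonsson \cite{BFJ}. Non-reduced limits of $S_t$ are avoided by using the branchvarieties of V.~Alexeev and A.~Knutson \cite{AK}.

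Section~\ref{sec:chow} expresses $N_b$ as an intersection number. Section~\ref{sec:dec} introduces the decomposition of the incidence class. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and the remaining results in Section~\ref{sec:coeff}.

\section{Chow Forms and Reduced Models}\label{sec:chow}

We recall some facts about Chow forms; see \cite[Chapters 3 and 4]{GKZ}. An effective $k$-cycle in $\PP^r$ has a \emph{Chow form}, which cuts out the subspaces of codimension $k+1$ that meet it. Its degree in the Pl\"ucker coordinates is the degree of the cycle, and sums of cycles correspond to products of forms. A family of $k$-cycles over a smooth base defines a morphism to the Chow variety. Under this morphism, the hyperplane class pulls back to the fiber integral of $H^{k+1}$.

A \emph{branchvariety} is a reduced projective scheme with a finite map to $\PP^r$. The main theorem of \cite{AK} says that branchvarieties with given Hilbert polynomial and given degree in each dimension form a proper stack. Over $\CC$ it is a Deligne--Mumford stack.

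Let $\pi:\cS\to B$ be a flat family of branchvarieties of pure dimension $n$ and degree $a$, with structure map $f:\cS\to\PP^r$.

\begin{definition}
A \emph{chart} consists of an effective divisor $\Delta$ on $B$, with complement $U$, and coordinates $x_0,\dots,x_r$ on $\PP^r$, subject to the following conditions. Put $\Lambda_0=\{x_1=\dots=x_n=0\}$.
\begin{enumerate}
\item Over $U$, the scheme $f^{-1}(\Lambda_0)$ is a disjoint union of sections $p_1,\dots,p_a$.
\item Along these sections $\pi$ is smooth, its fibers are transverse to $\Lambda_0$, and $x_0\ne0$.
\end{enumerate}
\end{definition}

For $t\in U$, the degree of a component of $S_t$ equals the number of points $p_i$ on it. In particular, every component contains one of them.

Replacing $B^\circ$ by a generically finite cover multiplies $N_b$ and $d$ by the same factor and does not change $c$. So we may use the following lemma to prove Theorem~\ref{thm:main}.

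\begin{lemma}\label{lem:model}
After such a replacement, $(S_t)$ extends to a flat family $\cS\to B$ of branchvarieties of pure dimension $n$ over a smooth projective variety, such that:
\begin{enumerate}
\item the $R_t$ extend to a closed subscheme $\cR\subset\cS$ that is flat over $B$;
\item the preimage of $\Sigma$ in $B$ is the support of an effective divisor $D$;
\item finitely many charts cover $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family extends over a generically finite cover of a compactification of $B^\circ$, by \cite{AK} and Chow's lemma for stacks. We obtain (1) by resolving the rational map to the relative Hilbert scheme, and (2) by blowing up.

Every fiber is reduced, so a general $\Lambda_0$ meets it transversally in $a$ smooth points, at which a general $x_0$ does not vanish. This remains true on an open neighborhood $U$ in $B$, which we may take to be the complement of a Cartier divisor. Then $f^{-1}(\Lambda_0)$ is finite and \'etale over $U$. Finitely many such sets cover $B$. We pass to a finite cover of $B$ that splits these \'etale covers, and resolve its singularities.
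\end{proof}

We fix this model and its charts. From now on $b$ is large, and \emph{all constants are independent of $b$}. We use the same letter for a divisor, its class and their pullbacks.

Let $L=f^*\cO(1)$, and let $\lambda=\pi_*(L^{n+1})$ be the pullback of the hyperplane class of $\overline B$. Then
\begin{equation}\label{eq:lambda}
\lambda^e=d,\qquad\text{and}\qquad \lambda^q\cdot\gamma=0
\end{equation}
for all $q>e-c$ and all cycles $\gamma$ supported on $D$. Let $\rho$ be the corresponding class for the cycles $f_*[R_t]$. Both $\lambda$ and $\rho$ are base point free.

By flatness, $V_b=\pi_*(\cI_\cR\otimes L^b)$ is a vector bundle whose fiber at $t$ is a subspace of $H^0(S_t,L^b)$. Let $X=\PP(V_b)$ be its bundle of lines, with hyperplane class $\zeta$. Its dimension is
\begin{equation}\label{eq:m}
m=a\tbinom{b+n}{n}+O(b^{n-1}).
\end{equation}

\begin{lemma}\label{lem:dim}
The set of $(t,[G])\in X$ such that $G$ vanishes on components of $S_t$ of total degree at least $k$ has dimension at most $e+(a-k)\binom{b+n}{n}$.
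\end{lemma}

\begin{proof}
Such a $G$ is determined by its restriction to the union of the other components. So it suffices to show that $h^0(S',L^b)\le a'\binom{b+n}{n}$ for a branchvariety $S'$ of pure dimension $n$ and degree $a'$. This is clear for $n=0$. For $n>0$, a general hyperplane section $S''$ is again reduced. We have $h^0(S',L^{-1})=0$ and $h^0(S',L^b)\le h^0(S',L^{b-1})+h^0(S'',L^b)$. The bound follows by induction.
\end{proof}

Let $Z\subset X$ be the closed set where $G$ vanishes on some component of $S_t$. It lies over $D$, and it has codimension at least two by Lemma~\ref{lem:dim}. Put
\[
\theta=\zeta+\frac{b\lambda-\rho}{a}.
\]

\begin{proposition}\label{prop:nu}
Let $Y\to X$ be a sufficiently high smooth projective birational model. There is an effective divisor $E$ on $Y$, lying over $Z$, such that $\nu=a\theta-E$ is base point free and $N_b=\nu^m$.
\end{proposition}

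\begin{proof}
Outside $Z$, the cycles $f_*\dv G$ form a family. The fiber integral of $(\zeta+bL)L^n$ is $a\zeta+b\lambda$. Hence the map to the Chow variety is given by a subsystem of $|a\zeta+b\lambda|$ with base locus in $Z$. Let $Y$ resolve this system, and let $E$ be its fixed divisor. Multiplication of forms is a finite morphism of projective spaces, so the Chow form of $C_G$ also defines a morphism on $Y$. The hyperplane class pulls back under it to $\nu$.

The divisors of class $\nu$ that express incidence with a subspace have no common point. So $m$ general ones avoid any given proper closed subset of $Y$. For general $G$ the divisor $C_G$ is reduced, by Bertini's theorem. The intersection cycle is therefore the image of the scheme of tuples $(t,[G],q_1,\dots,q_m)$ with $q_i\in C_G\cap\Lambda_i$. This scheme is finite and reduced by Kleiman's theorem \cite{Kl}. The subspaces meeting a given $C_G$ twice have codimension at least two, so each solution comes from exactly one tuple.
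\end{proof}

We call $\nu$ the \emph{incidence class} and $E$ the \emph{excess divisor}. Both $Y$ and $E$ depend on $b$.

\section{Decomposition of the Incidence Class}\label{sec:dec}

Fix a chart. The subspaces near $\Lambda_0$ are
\[
\Lambda_z=\Bigl\{x_j=\sum_{l\notin\{1,\dots,n\}}z_{jl}\,x_l\ \text{ for }1\le j\le n\Bigr\}.
\]
For $t\in U$ and small $z$, the subspace $\Lambda_z$ meets $S_t$ in points $p_i(t,z)$ near the $p_i$. For $G$ in the fiber of $V_b$ at $t$, we expand
\[
G_i(z)=\frac{G}{x_0^b}\bigl(p_i(t,z)\bigr)=\sum_k g_{i,k}(G)\,z^k .
\]
The coefficients $g_{i,k}$ are regular sections of $V_b^*$ over $U$. The series $G_i$ is zero exactly when $G$ vanishes on the component through $p_i$.

\begin{lemma}\label{lem:poles}
The pole order of $g_{i,k}$ along $\Delta$ is $O(b+|k|)$.
\end{lemma}

\begin{proof}
We work over the local ring of $B$ at a component of $\Delta$. The algebra $\bigoplus_b\pi_*L^b$ has finitely many homogeneous generators. Their expansions at $p_i$ are algebraic over $\CC(B)(z)$. By Eisenstein's theorem, an algebraic power series over a valued field has positive radius of convergence. So the coefficient of $z^k$ in each of these expansions has a pole of order $O(1+|k|)$. Every section of $V_b$ is a linear combination of products of at most $b$ generators, and the lemma follows.
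\end{proof}

Let $\sigma(z)$ be the value of the Chow form of $f_*[S_t]$ on $\Lambda_z\cap\{x_0=0\}$, normalized by $\sigma(0)=1$. Its coefficients are regular on $U$. The next lemma is a version of Poisson's product formula for resultants.

\begin{lemma}\label{lem:product}
The series $\Phi_G(z)=\sigma(z)^b\,G_1(z)\cdots G_a(z)$ is a polynomial of degree at most $nab$. For general $(t,G)$, it is the Chow form of $\dv G$ evaluated on $\Lambda_z$.
\end{lemma}

\begin{proof}
Let $(t,G)$ be general. The variety of pairs $(q,\Lambda)$ with $q\in S_t\cap\Lambda$ has degree $a$ over the Grassmannian, and $\prod G_i$ is the norm of the function $G/x_0^b$. The divisor of a norm is the pushforward of the divisor \cite[Proposition 1.4]{Fu}. Hence, up to a scalar, this norm is the Chow form of $\dv G$ divided by $\sigma^b$. Pl\"ucker coordinates have degree at most $n$ in $z$, which gives the degree bound. It holds for all $(t,G)$ by continuity.
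\end{proof}

Choose an integer $K$ with the following property in every chart: the $g_{i,k}$ with $|k|\le nab$ are sections of $\zeta+Kb\Delta$, and the coefficients of $\sigma$ are sections of $K\Delta$. For each $i$, these $g_{i,k}$ span a linear system. We may assume that $Y$ resolves all these systems. Let $F_i$ be their fixed divisors. Choose a very ample divisor $A_0$ on $B$ such that $A_0-K\Delta$ is very ample for every chart, and put
\[
h_i=\zeta+Kb\Delta-F_i+bA_0\qquad(1\le i\le a).
\]
These classes are base point free.

\begin{proposition}\label{prop:dec}
Let $E_0$ be a prime divisor on $Y$ that meets the preimage of $U$. Let $v_i$ be the least order along $E_0$ of a coefficient of $G_i$.
\begin{enumerate}
\item The multiplicity of $E_0$ is $v_i$ in $F_i$, and it is $v_1+\dots+v_a$ in $E$.
\item The class $h_1+\dots+h_a-\nu$ is represented by an effective divisor not containing $E_0$.
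\end{enumerate}
\end{proposition}

\begin{proof}
The coefficients of $\Phi_G$ are sections of $a\zeta+(a+1)Kb\Delta$. Let $F$ be their fixed divisor on $Y$. By Lemma~\ref{lem:product},
\[
\nu+\rho=a\zeta+(a+1)Kb\Delta-F .
\]
Over $U$, these coefficients have no common zero in $X\setminus Z$. As $Z$ has codimension at least two, $F=E$ over $U$. Only the $g_{i,k}$ with $|k|\le nab$ enter the coefficients of $\Phi_G$, so $F\ge\sum F_i$ on all of $Y$.

Divide $G_i$ by the $v_i$th power of a local equation of $E_0$, and restrict to $E_0$. This gives a non-zero series over the field $\CC(E_0)$. The product of these series with the unit $\sigma^b$ is a non-zero polynomial of degree at most $nab$. Hence $F$ has multiplicity $\sum v_i$ along $E_0$, and each series has a non-zero term of degree at most $nab$. This proves (1). For (2), we note that
\[
h_1+\dots+h_a-\nu=\Bigl(F-\sum F_i\Bigr)+\rho+b(aA_0-K\Delta).
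\]
The first summand is effective and does not contain $E_0$, and the others are base point free.
\end{proof}

We next bound the multiplicities of the excess divisor, uniformly over all its components.

\begin{proposition}\label{prop:mult}
There is a constant $K_1$ such that $K_1bD-E$ is effective.
\end{proposition}

\begin{proof}
Let $\GG$ be the Grassmannian of subspaces $\Pi$ of codimension $n-1$. For general $(t,\Pi)$, the intersection $S_t\cap\Pi$ is a smooth connected curve of degree $a$. The stack of stable maps is proper \cite{FP}. So these curves extend to a family of stable maps over a projective variety $W$, with a generically finite surjection $W\to B\times\GG$. Call a component of a stable map \emph{visible} if it is not contracted. Let $\Xi\subset B\times\GG$ be the image of the closed set of maps with at least two visible components.

\smallskip
{\bf Step 1:} \emph{There is a constant $K_2$ such that, for every arc $t(s)$ in $B$ not contained in $D$ and for general $\Pi$, we have $\ord I_\Xi\le K_2\ord D$ along $(t(s),\Pi)$.}

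If $t\notin D$ and $\Pi$ is general, then $f_*[S_t]\cdot\Pi$ is an integral cycle by Bertini's theorem. Proper intersections vary continuously, so this is the image cycle of every stable map over $(t,\Pi)$. Thus $(t,\Pi)\notin\Xi$.

Over an affine open subset of $B$, write generators of $I_\Xi$ in terms of a basis of forms on $\GG$. Their coefficients generate an ideal whose zero set lies in $D$. This ideal therefore contains a fixed power of the ideal of $D$. For general $\Pi$, its order along $t(s)$ equals the order of $I_\Xi$ along $(t(s),\Pi)$.

\smallskip
{\bf Step 2:} \emph{There is a constant $K_3$ with the following property. Take an arc in $W$ with smooth general curve, and minimally resolve the total space of its family. Then any two visible components of the special fiber are joined by a path through at most $K_3\ord I_\Xi$ nodes.}

Near a point $w_0\in W$, each node of the curve over $w_0$ has a local equation $xy=\delta$, with $\delta$ a function on $W$. Given two visible components of this curve, form the product of the functions $\delta$ along each path between them in the dual graph. Let $J$ be the ideal generated by these products. At a zero of $J$, the two components deform into different visible components, so this zero lies over $\Xi$. By the Nullstellensatz, $J$ contains a power of the pullback of $I_\Xi$ near $w_0$.

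Along an arc, a node resolves into a chain of $\ord\delta$ nodes. Every visible component of a nearby curve specializes to a union that contains a visible component over $w_0$. So the claim holds for arcs centered near $w_0$, and finitely many such neighborhoods cover $W$.

\smallskip
{\bf Step 3:} Let $E_0$ be a component of $E$, and choose a chart as in Proposition~\ref{prop:dec}. A general arc transverse to $E_0$ gives a pair $(t(s),G(s))$ with $G(0)\ne0$. For general small $z$, the order in $s$ of $G_i(z)$ is $v_i$. Since $S_{t(0)}$ is reduced, $G(0)$ is non-zero on some component. Hence $\min_iv_i=0$.

Write $\Lambda_z=\Pi\cap\Pi'$, where $\Pi$ is given by the first $n-1$ equations and $\Pi'$ by the last. Choose $\Pi$ general. After a ramified base change, which multiplies all orders by the same number, we can lift $(t(s),\Pi)$ to $W$. Resolve the total space as in Step 2. On this surface $G$ is a non-zero meromorphic section of $L^b$, with divisor $\sum o_\alpha T_\alpha+T$. Here the $T_\alpha$ are the components of the special fiber, and $T$ is effective and horizontal.

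Given an integer $o$, intersect this divisor with the sum of the $T_\alpha$ with $o_\alpha\le o$. We get
\[
\sum(o_\beta-o_\alpha)\le ab,
\]
where the sum runs over the nodes joining components with $o_\alpha\le o<o_\beta$. All terms are positive. So the orders of $G$ on adjacent components differ by at most $ab$.

For general $\Pi'$, the section $p_i(t(s),z)$ meets the special fiber at a smooth point of a visible component $T_\alpha$, away from $T$. As $x_0\ne0$ there, we have $v_i=o_\alpha$. Steps 1 and 2 now give $v_i\le abK_2K_3\ord D$. By Proposition~\ref{prop:dec}(1), we can take $K_1=a^2K_2K_3$.
\end{proof}

\section{Incidence Numbers and Polynomiality}\label{sec:proof}

We prove Theorem~\ref{thm:main} with $P(b)=\theta^m$. Put $\omega=\nu/a$, so that $N_b=a^m\omega^m$. We also write
\[
w=b^{n+1},\qquad \kappa=\frac{n}{(n+1)!}.
\]
Let $s_k$ be the pushforward of $\theta^{m-e+k}$ to $B$. It is a class of codimension $k$.

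\begin{lemma}\label{lem:rr}
There are classes $\gamma_k$ of codimension $k$ on $B$, polynomial in $b$ of degree at most $nk$ and with $\gamma_0=1$, such that
\begin{equation}\label{eq:sk}
s_k=\sum_{q=0}^k\frac{(\kappa w\lambda)^q}{q!}\,\gamma_{k-q}.
\end{equation}
In particular, $P(b)=s_e$ is a polynomial with leading term $d(\kappa w)^e/e!$.
\end{lemma}

\begin{proof}
Let $y=(b\lambda-\rho)/a$, and let $y_l$ be the Chern roots of $V_b$. The Segre class formula reads
\begin{equation}\label{eq:segre}
\sum_ks_k=\prod_l\frac1{1-(y-y_l)}=\exp\sum_{k\ge1}\frac{\psi_k}{k},\qquad \psi_k=\sum_l(y-y_l)^k .
\end{equation}
The Riemann--Roch theorem for singular varieties \cite[Theorem 18.3]{Fu} gives
\[
\operatorname{ch}(V_b)\operatorname{td}(B)=\pi_*\bigl(\exp(bL)\cap\tau(\cI_\cR)\bigr),
\]
where $\tau(\cI_\cR)$ is $[\cS]$ plus terms of lower dimension. So $\operatorname{ch}_k(V_b)$ and $\psi_k$ are polynomials in $b$ of degree at most $n+k$. Moreover,
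\[
\psi_1=\frac{b^{n+1}}{n!}\lambda-\frac{b^{n+1}}{(n+1)!}\lambda+O(b^n)=\kappa w\lambda+O(b^n).
\]
Since $n+k\le nk$ for $n,k\ge2$, we obtain (\ref{eq:sk}) by factoring $\exp(\kappa w\lambda)$ out of (\ref{eq:segre}).
\end{proof}

If $\Sigma$ is empty, then $E=0$ and the theorem follows. So we assume that $\Sigma$ is non-empty. By (\ref{eq:lambda}) and (\ref{eq:sk}),
\begin{equation}\label{eq:Ds}
D\cdot s_k=O\bigl(w^k\,\eta^{\max(0,\,k-e+c)}\bigr).
\end{equation}

The class $\theta$ need not be nef, so we introduce a larger class that is. Choose a very ample divisor $A$ on $B$ such that $A\pm D$, $A-\lambda$, $A-\rho$ and all $A-A_0-K\Delta$ are very ample. Put
\[
\xi=\zeta+bA,\qquad \beta=\xi-\theta=bA-\frac{b\lambda-\rho}{a}.
\]
Both $\beta$ and $2bA-\beta$ are nef classes from $B$.

\begin{lemma}\label{lem:nef}
The class $\xi$ is nef. If each of $\alpha_1,\dots,\alpha_{m-i}$ is one of the classes $\xi$, $\omega$, $h_1,\dots,h_a$, then
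\[
0\le\alpha_1\cdots\alpha_{m-i}\,A^i\le\xi^{m-i}A^i=O(w^{e-i}).
\]
\end{lemma}

\begin{proof}
Take a point $(t,[G])$ on an irreducible curve in $X$, and a chart containing $t$. The section $G$ is non-zero on the component through some $p_i$. By B\'ezout's theorem, it vanishes to order at most $ab$ at $p_i$. So one of the sections $g_{i,k}$ of $\zeta+Kb\Delta$ is non-zero on the curve. As $A-K\Delta$ is ample, $\xi$ has non-negative degree on the curve.

The differences $\xi-h_l=F_l+b(A-A_0-K\Delta)$ and $\xi-\omega=E/a+\beta$ are effective rational classes. A product of nef classes is non-negative on an effective cycle. So replacing the $\alpha_l$ by $\xi$ one at a time does not decrease the product. The last estimate follows from (\ref{eq:segre}) with $y=bA$.
\end{proof}

For a divisor $T$ on $Y$ and $i+j\le m-1$, we abbreviate
\[
\langle T\rangle_{j,i}=\frac{T\cdot\omega^j\,\xi^{m-1-i-j}A^i}{w^{e-1-i}} .
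\]
Proposition~\ref{prop:mult} and Lemma~\ref{lem:nef} give
\begin{equation}\label{eq:trivial}
0\le\langle E\rangle_{j,i}\le K_1b\,\langle D\rangle_{j,i},\qquad \langle D\rangle_{j,i}=O(1),
\end{equation}
uniformly in $j$. Both numbers vanish for $i\ge e$. The next lemma improves this bound unless $j$ is close to $m$.

\begin{lemma}\label{lem:words}
Let $M=\lceil K_4\eta m\rceil$, with $K_4$ a large enough constant. Then $\langle E\rangle_{j,i}=O(b^{-c})$, uniformly for $j\le m-M$.
\end{lemma}

\begin{proof}
Assign to each component of $E$ a chart whose preimage it meets. Fix a chart, and let $E_0$ be a component assigned to it. Put $k=m-1-i-j$. By Proposition~\ref{prop:dec}(2),
\begin{equation}\label{eq:words}
E_0\cdot\omega^j\xi^kA^i\le a^{-j}\sum_{(l_1,\dots,l_j)}E_0\cdot h_{l_1}\cdots h_{l_j}\,\xi^kA^i,
\end{equation}
where the sum runs over all words of length $j$ in the letters $1,\dots,a$.

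Let $J$ be the set of letters $l$ with $v_l>0$. It is non-empty by Proposition~\ref{prop:dec}(1). Let $Z_0$ be the image of $E_0$ in $X$. At a general point of $Z_0$, the section $G$ vanishes on the components through the points $p_l$ with $l\in J$. Their total degree is at least $|J|$. By Lemma~\ref{lem:dim} and (\ref{eq:m}),
\[
\dim Z_0\le m-\frac{|J|}{a}\,m+O(b^{n-1}).
\]

For $l\notin J$, the rational map on $X$ given by the coefficients of $G_l$ of degree at most $nab$ is defined at the generic point of $Z_0$. Hence, on $E_0$, the classes $\xi$, $A$ and $h_l$ for $l\notin J$ are all pulled back from one variety birational to $Z_0$. A product of more than $\dim Z_0$ of them is therefore zero.

It follows that a word contributes to (\ref{eq:words}) only if at least $m-1-\dim Z_0$ of its letters lie in $J$. Some letter then occurs at least $m/a-O(b^{n-1})$ times. Since $M/b^{n-1}\to\infty$, this is at least $j/a+M/(2a)$. Call a word \emph{unbalanced} if some letter occurs that often. This notion does not depend on $E_0$.

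Hoeffding's inequality \cite{Ho} says that a sum of $j$ independent Bernoulli variables exceeds its mean by at least $x$ with probability at most $\exp(-2x^2/j)$. So the proportion of unbalanced words is at most
\[
a\exp\Bigl(-\frac{M^2}{2a^2m}\Bigr).
\]
As $n\ge2$, the quotient $M^2/m$ is at least a fixed multiple of $K_4^2\log b$. For large $K_4$, the proportion is thus $O(b^{-c-1})$.

Now add the inequalities (\ref{eq:words}) over the components assigned to the chart, with their multiplicities in $E$. For each unbalanced word, the terms add up to at most
\[
E\cdot h_{l_1}\cdots h_{l_j}\,\xi^kA^i\le K_1b\,\xi^{m-1-i}A^{i+1}=O(b\,w^{e-1-i}).
\]
Summing over the finitely many charts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_i$ be the maximum of $\langle D\rangle_{j,i}$ over $j>m-M$.

We first compare powers of $\theta$ and $\omega$. Let $\Gamma$ be $A^i$ or $DA^{i-1}$, and let $i+j+k=m$. We have
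\[
\theta^j-\omega^j=\frac Ea\sum_{q<j}\omega^q\,(\xi-\beta)^{j-1-q}.
\]
Multiply by $\Gamma\xi^k$ and expand in powers $\beta^l$, where $l\le e$. As $A\pm D$, $\beta$ and $2bA-\beta$ are nef, the result is bounded in absolute value by a constant times
\[
\sum_{q}\sum_{l\le e}\bigl((m-q)b\bigr)^l\,w^{e-1-i-l}\,\langle E\rangle_{q,i+l}.
\]
We have $mb=O(w)$ and $Mb=O(\eta w)$. Apply Lemma~\ref{lem:words} for $q\le m-M$, and (\ref{eq:trivial}) to the fewer than $M$ remaining values of $q$. This gives
\begin{equation}\label{eq:compare}
\Gamma\,\xi^k\,(\theta^j-\omega^j)=w^{e-i}\cdot O\Bigl(b^{-c}+\sum_{l=0}^e\eta^{l+1}\mu_{i+l}\Bigr).
\end{equation}

We claim that
\begin{equation}\label{eq:mu}
\mu_i=O(\eta^{c-1-i})\qquad\text{for all }i\ge0 .
\end{equation}
For $i\ge c-1$ this follows from (\ref{eq:trivial}). For smaller $i$ we use descending induction. Let $j>m-M$ and $k=m-1-i-j$, so that $k<M$. By (\ref{eq:compare}) for $\Gamma=DA^i$ and the induction hypothesis,
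\[
\langle D\rangle_{j,i}=\frac{DA^i\xi^k\theta^j}{w^{e-1-i}}+O(\eta^{c-1-i}).
\]
Expanding $\xi^k=(\theta+\beta)^k$, we find
\[
DA^i\xi^k\theta^j=\sum_l\binom kl\,\beta^lA^i\,D\,s_{e-1-i-l}.
\]
Here $\binom kl\beta^l=O(\eta^lw^l)$. By (\ref{eq:Ds}), each term is $O(w^{e-1-i}\eta^{c-1-i})$. This proves (\ref{eq:mu}).

Finally, (\ref{eq:compare}) with $i=k=0$ and (\ref{eq:mu}) give $\theta^m-\omega^m=O(w^e\eta^c)$. The theorem follows from Proposition~\ref{prop:nu} and Lemma~\ref{lem:rr}.
\end{proof}

\section{Coefficients of Incidence Polynomials}\label{sec:coeff}

The polynomial $P$ was defined using the model of Lemma~\ref{lem:model}, which is not explicit. For hypersurfaces, we now show that its first $c$ coefficients can be computed without knowing the model.

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
We apply Theorem~\ref{thm:main} with $n=r-1$. Let $\overline B=\PP^e$ be the system of hypersurfaces of degree $a$ through the $u$ points, and let $R_t$ consist of these points. For $b>a$, a complete intersection determines the pair $(t,[G])$. The general one is smooth, so $N_b=N_{a,b}$.

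By convexity of $k\mapsto\binom{k+r}{r}$, the largest family of reducible forms of degree $a$ consists of those with a linear factor. Its codimension is $\binom{a+r-1}{r-1}-r=c$. General point conditions cut every given subvariety properly. So $\Sigma$ has codimension $c$ in $\PP^e$, and it is empty if $c>e$.

Let $B\to\PP^e$ be as in Lemma~\ref{lem:model}. This map has degree $d$, and the incidence number over $B$ is $dN_{a,b}$. Let $\cS'\subset B\times\PP^r$ be the pullback of the universal hypersurface. Define $V_b'$ like $V_b$, with $\cS'$ in place of $\cS$. There is an exact sequence
\[
0\to\cO(-\lambda)^{\oplus\binom{b-a+r}{r}}\to\cO^{\oplus\left(\binom{b+r}{r}-u\right)}\to V'_b\to0 .
\]
Since $\rho=0$, the product (\ref{eq:segre}) for $V_b'$ is the series (\ref{eq:series}) at $x=\lambda$. Its part of codimension $e$ has degree $dP_a(b)$. The proof of Lemma~\ref{lem:rr} does not use that the fibers are reduced. It therefore gives classes $\gamma_k'$ for $V_b'$, and shows that $P_a$ has degree $re$.

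Over $B\setminus D$, the fibers of $\cS'$ are integral and the general fiber is smooth. Thus $\cS'$ is regular in codimension one there. Being a hypersurface, it is normal. The finite birational map $\cS\to\cS'$ is then an isomorphism over $B\setminus D$, and $V_b=V_b'$ on this set. So the coefficients of $\gamma_k-\gamma'_k$ are supported on $D$. By (\ref{eq:lambda}) and (\ref{eq:sk}),
\[
P(b)-dP_a(b)=\sum_{q\le e-c}\frac{(\kappa w\lambda)^q}{q!}\,(\gamma_{e-q}-\gamma'_{e-q})=O(w^eb^{-c}).
\]
The sum is empty if $c>e$. The result now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terms}]
Here $c\ge3$, so it suffices to expand $P_a(b)$. The series (\ref{eq:series}) equals $\exp\sum\phi_kx^k/k$, where
\[
\phi_k=\binom{b+3}{3}\Bigl(\frac ba\Bigr)^k-\binom{b-a+3}{3}\Bigl(\frac{a+b}{a}\Bigr)^k=O(b^{k+2}).
\]
Direct expansion gives
\[
\phi_1=\frac{b^3+3b^2+a(3-a)b}{3}+O(1),\qquad \phi_2=\frac{b^4}{6a}+O(b^3).
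\]
We substitute these into $e!\,P_a(b)=\phi_1^e+\binom e2\phi_1^{e-2}\phi_2+O(b^{3e-4})$.
\end{proof}

\begin{example}\label{ex:numbers}
Let $r=3$ and $u=0$. For $a=1$ there is no excess, and (\ref{eq:series}) gives $P_1(2)=92$, the number of conics meeting eight lines. For canonical curves of genus four we have $m=24$ and
\[
2^{24}P_2(3)=76\,149\,758\,361\,600 .
\]
The exact count in \cite{RV} is about $6.78\cdot10^{13}$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Apply Theorem~\ref{thm:main} to the smooth complete intersections of type $(a_1,\dots,a_k)$, with $R_t$ empty. For $b>\max a_i$, the forms of degree less than $b$ that vanish on $C_G$ cut out $S_t$. So each complete intersection is counted once.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scroll}]
A smooth scroll in $\PP^r$ with $r\ge4$ has a unique ruling by lines. This identifies the general scroll with the general rational curve of degree $r-1$ in the Grassmannian. These curves form an irreducible family of dimension $e$. A scroll meets a subspace of codimension three exactly when the curve meets the associated Schubert variety, which has class $\sigma_2$. Genus zero invariants of homogeneous spaces are enumerative \cite{FP}, so $d=\langle\sigma_2,\dots,\sigma_2\rangle_{r-1}$.

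Fix $b_0$ such that $b_0H-jF$ is effective. After a generically finite base change, we can choose a family of divisors $R_t$ in this class. We apply Theorem~\ref{thm:main} with $b+b_0$ in place of $b$, which does not affect the leading term of $P$. The value of $m$ follows from the Riemann--Roch theorem. Since scrolls are cut out by quadrics, a curve of degree greater than $2(r-1)$ lies on at most one of them. So each curve is counted once.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} V.~Alexeev and A.~Knutson, \emph{Complete moduli spaces of branchvarieties}, J. Reine Angew. Math. \textbf{639} (2010), 39--71.

\bibitem{AV} D.~Avritzer and I.~Vainsencher, \emph{The Hilbert scheme component of the intersection of two quadrics}, Comm. Algebra \textbf{27} (1999), 2995--3008.

\bibitem{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{A refinement of Izumi's theorem}, Valuation theory in interaction, Eur. Math. Soc., 2014, 55--81.

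\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{The dimension of the Chow variety of curves}, Compositio Math. \textbf{83} (1992), 291--310.

\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem{GKZ} I.~Gelfand, M.~Kapranov and A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{Ha} J.~Harris, \emph{Curves in projective space}, with the collaboration of D.~Eisenbud, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{Ho} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Kl} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

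\bibitem{La} T.~Laarakker, \emph{The Kleiman--Piene conjecture and node polynomials for plane curves in $\PP^3$}, Selecta Math. (N.S.) \textbf{24} (2018), 4917--4959.

\bibitem{RV} J.~Rojas and I.~Vainsencher, \emph{Canonical curves in $\PP^3$}, Proc. London Math. Soc. (3) \textbf{85} (2002), 333--366.

\bibitem{Sch} H.~Schubert, \emph{Kalk\"ul der abz\"ahlenden Geometrie}, Teubner, 1879.

\bibitem{Va} R.~Vakil, \emph{The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. \textbf{529} (2000), 101--153.

\end{thebibliography}

\end{document}
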